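\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{req}[theo]{Remark}
\numberwithin{equation}{section}

\title{\textbf{Sprind\v{z}uk's problem for the first angle:\\ planes of $\R^4$ and rational quadrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmidt attached a Diophantine exponent to each of the angles between a real subspace and the rational subspaces of a given dimension. Extremality of submanifolds of the Grassmannian is known for the last angle. We prove it in the first case where there is another angle, that of planes of $\R^4$. Take an analytic family of planes, of positive dimension, whose Pl\"ucker span is defined over the algebraic numbers. Then either one rational plane meets all its members, or almost every member has exponent at most $4$ for the first angle. This follows from a theorem of Kleinbock--Margulis type for linear forms evaluated at the integer zeros of a quadratic form in $N\geq 6$ variables.
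\end{abstract}

\section{Introduction}

In \cite{Schmidt}, Schmidt asked how well a subspace of $\R^n$ can be approximated by rational subspaces. We first recall his definitions, in the notation of \cite{Joseph} and \cite{Guillot}.

\bigskip

Write $\RR_n(e)$ for the set of $e$-dimensional subspaces of $\R^n$ spanned by rational vectors. The height $H(B)$ of $B\in\RR_n(e)$ is the Euclidean norm of a primitive integer Pl\"ucker vector of $B$. For non-zero vectors $X$ and $Y$, let $\omega(X,Y)=\|X\wedge Y\|/(\|X\|\,\|Y\|)$ be the sine of their angle. Two subspaces $A$ and $B$ of dimensions $d$ and $e$ form $\min(d,e)$ principal angles. Their sines are denoted by $\psi_1(A,B)\leq\dots\leq\psi_{\min(d,e)}(A,B)$. Thus $\psi_1(A,B)$ is the least value of $\omega(X,Y)$ for non-zero $X\in A$ and $Y\in B$.

\begin{defi}
Let $d+e\leq n$ and $1\le j\leq\min(d,e)$. A subspace $A$ of dimension $d$ is $(e,j)$-irrational if $\dim(A\cap B)<j$ for all $B\in\RR_n(e)$. Its exponent $\mu_n(A|e)_j$ is then the supremum of the numbers $\mu$ for which $\psi_j(A,B)\leq H(B)^{-\mu}$ has infinitely many solutions $B\in\RR_n(e)$.
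\end{defi}

For the last angle, $j=\min(d,e)$, the classical theory has a full counterpart. De Saxc\'e \cite{Saxce} related these exponents to diagonal orbits in the space of lattices. He obtained the analogues of the theorems of Dirichlet, Khintchine and Roth, and of the theorem of Kleinbock and Margulis \cite{KM} that settled Sprind\v{z}uk's conjecture. Pfitscher and Yu \cite{PY} proved a counting theorem, and Guillot \cite{Guillot,Guillot2} constructed points of the joint spectrum.

The other angles are much less understood. They first occur for $n=4$ and $d=e=2$. Schmidt showed that $\mu_4(A|2)_1\geq3$ and $\mu_4(A|2)_2\geq1$ whenever these exponents are defined. Moshchevitin \cite{Mosh} proved that $\mu_4(A|2)_1\leq4$ for almost every plane, and Joseph \cite{Joseph} found planes with $\mu_4(A|2)_1=3$ on a particular conic. Sprind\v{z}uk's problem asks whether Moshchevitin's bound remains true almost everywhere on a submanifold of the Grassmannian. When the six Pl\"ucker coordinates are linearly independent on the submanifold, applying \cite{KM} to them gives the bound $6$. We obtain the bound $4$, and we also allow degenerate families.

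\begin{theo}\label{theo_planes}
Let $\MM$ be a connected analytic submanifold of positive dimension of the Grassmannian of planes of $\R^4$. Assume that no rational plane meets all the planes of $\MM$ non-trivially, and that the subspace of $\bigwedge^2\R^4$ spanned by their Pl\"ucker vectors is defined over the real algebraic numbers. Then almost every $A\in\MM$ is $(2,1)$-irrational and has the following properties.
\begin{enumerate}
\item[(i)] For every $\gamma>0$, all but finitely many $B\in\RR_4(2)$ satisfy
\[\psi_1(A,B)\,\psi_2(A,B)\geq H(B)^{-4-\gamma}.\]
In particular $\mu_4(A|2)_1\leq4$.
\item[(ii)] If $\MM$ contains two complementary planes, then for every $\gamma>0$, all but finitely many $B\in\RR_4(2)$ satisfy the stronger inequality
\[\psi_1(A,B)\,\psi_2(A,B)^3\geq H(B)^{-4-\gamma}.\]
\end{enumerate}
\end{theo}

The exponent $4$ in (ii) is optimal for every such $A$, because $\mu_4(A|2)_2\geq1$. All the hypotheses, including that of (ii), hold when the Pl\"ucker coordinates are linearly independent on $\MM$. An example is the curve of planes spanned by $(1,0,s,s^2)$ and $(0,1,s^3,s^5)$. The hypothesis on the span also holds for algebraic families defined over the real algebraic numbers. For those, a rational plane meeting every member is the only obstruction to (i).

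Rational planes of $\R^4$ are the rational points of the Klein quadric, and the argument applies to quadrics of every larger dimension. Fix $N\geq6$ and a non-degenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$ on $\R^N$ with integer coefficients. Put
\[\kappa=N-2,\qquad \QQ=\{v\in\Z^N\setminus\{0\}:\langle v,v\rangle=0\}.\]
The words \emph{orthogonal} and \emph{isotropic} refer to this form. Norms and distances are Euclidean.

\begin{theo}\label{theo_quadrics}
Let $\MM$ be a connected analytic submanifold of positive dimension of $\mathbb{P}^{N-1}(\R)$, with linear span $W\subset\R^N$. Assume that
\begin{enumerate}
\item[(a)] $W$ is defined over the real algebraic numbers;
\item[(b)] no element of $\QQ$ is orthogonal to $W$;
\item[(c)] if $\dim W=2$, then $W\cap\Q^N=\{0\}$.
\end{enumerate}
Then for almost every $[Y]\in\MM$ and every $\gamma>0$, all but finitely many $v\in\QQ$ satisfy
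\begin{equation}\label{ineq_simple}
\frac{|\langle Y,v\rangle|}{\|Y\|\,\|v\|}\geq\|v\|^{-\kappa-\gamma}.
\end{equation}
If moreover $\MM$ lies on the quadric $\langle Y,Y\rangle=0$ and $W$ is not totally isotropic, the same is true of
\begin{equation}\label{ineq_strong}
\frac{|\langle Y,v\rangle|}{\|Y\|\,\|v\|}\;\omega(Y,v)^{\kappa-2}\geq\|v\|^{-\kappa-\gamma}.
\end{equation}
\end{theo}

Conditions (a)--(c) are automatic when $W=\R^N$. In that case \cite{KM} gives \eqref{ineq_simple} for unrestricted integer vectors, with $N$ in place of $\kappa$. Theorem~\ref{theo_quadrics} replaces $N$ by the exponent of growth of the number of zeros of the form.

These results have three limits. We do not prove the reverse inequality $\mu_4(A|2)_1\geq4$, which fails on Joseph's conic. We do not treat a single algebraic plane, which would be Roth's theorem for the first angle. Finally, we obtain nothing for $n\geq5$, either on extremality (see Remark~\ref{req_limit}) or on Schmidt's problem of finding the least value of $\mu_n(\cdot|e)_j$.

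\bigskip

The difficulty comes from the vectors $v$ for which $s\mapsto\langle Y(s),v\rangle$ almost has a double zero. Such a vector is a solution on a long interval of parameters. We use a lower bound for the first minimum of the \emph{whole} lattice to place these vectors in a small box. In that box they are zeros of a quadratic form with very large coefficients, which we count by an estimate that is almost independent of the coefficients.

Section~\ref{sect_red} deduces Theorem~\ref{theo_planes} from Theorem~\ref{theo_quadrics} and reduces the latter to arcs. Section~\ref{sect_count} contains the counting estimate (Lemma~\ref{lem_count}), a variant of Heath-Brown's bound for quadrics \cite[Theorem~2]{HB}. Section~\ref{sect_min} bounds the first minimum (Lemma~\ref{lem_min}), and Section~\ref{sect_end} combines the two. Sorting solutions by the size of a derivative is classical. For $W=\R^N$ and $\eta=1$, Lemma~\ref{lem_min} follows from the work of Bernik, Kleinbock and Margulis \cite{BKM}. The idea of combining non-divergence with the Subspace Theorem is due to Breuillard and de Saxc\'e \cite{BS}.

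\section{Reduction to arcs}\label{sect_red}

\begin{proof}[Proof that Theorem~\ref{theo_quadrics} implies Theorem~\ref{theo_planes}]
Identify $\bigwedge^2\R^4$ with $\R^6$ and $\bigwedge^4\R^4$ with $\R$, and set $\langle x,y\rangle=x\wedge y$. The non-zero isotropic vectors are the Pl\"ucker vectors of planes. Let $A$ and $B$ be planes with Pl\"ucker vectors $Y$ and $v$ and principal angles $\theta_1\leq\theta_2$. In a suitable orthonormal basis,
\[A=\Span(e_1,e_2),\qquad B=\Span(\cos\theta_1\,e_1+\sin\theta_1\,e_3,\ \cos\theta_2\,e_2+\sin\theta_2\,e_4).\]
Hence
\begin{equation}\label{angles}
\frac{|\langle Y,v\rangle|}{\|Y\|\,\|v\|}=\psi_1\psi_2,\qquad \omega(Y,v)^2=1-\cos^2\theta_1\cos^2\theta_2\leq2\psi_2^2 .
\end{equation}
In particular $A\cap B\neq\{0\}$ if and only if $\langle Y,v\rangle=0$. So the hypotheses of Theorem~\ref{theo_planes} give (a) and (b). By analyticity, each rational plane meets only a null set of members of $\MM$, and almost every member is $(2,1)$-irrational.

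If $\dim W=2$, then $W$ contains infinitely many isotropic lines and is totally isotropic. A non-zero integer vector of $W$ would contradict (b), so (c) holds. If $\MM$ contains two complementary planes, then $W$ is not totally isotropic. Assertions (i) and (ii) now follow from \eqref{ineq_simple}, \eqref{ineq_strong} and \eqref{angles}, with $\kappa=4$.
\end{proof}

\begin{lem}
To prove Theorem~\ref{theo_quadrics}, it suffices to prove its conclusions for $Y(s)$, for almost every $s$, whenever $s\mapsto Y(s)$ is an analytic arc of non-zero vectors that lies above $\MM$ and spans $W$.
\end{lem}

\begin{proof}
Let $F:\Omega\to W\setminus\{0\}$ be an analytic lift of a chart of $\MM$, where $\Omega$ is an open ball. Let $X\subset\Omega$ be the Borel set where the conclusion fails, and let $t_0\in\Omega$. Since $\MM$ is connected and analytic, $F(\Omega)$ spans $W$. Choose a path in $\Omega$ that starts at $t_0$ and whose image under $F$ spans $W$. By uniform approximation we may take it to be a polynomial map $P:[0,1]\to\Omega$.

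For all $t$ in a small ball $\Omega_0$ centred at $0$, the arc $s\mapsto F(t+P(s))$ is defined and spans $W$. So $t+P(s)\notin X$ for almost every $s$. By Fubini's theorem, $X\cap(P(s)+\Omega_0)$ is null for almost every $s$. Taking $s$ close to $0$ shows that $X$ is null near $t_0$.
\end{proof}

From now on we fix such an arc. We speak of the \emph{first case} when proving \eqref{ineq_simple}, and of the \emph{second case} when proving \eqref{ineq_strong} under its additional hypotheses. Implied constants may depend on the form, on the arc, and on the parameters $\gamma$ and $\eps$.

Let $E$ be the smallest rational subspace containing $W$. The subspace $E\cap E^\perp$ is rational, totally isotropic and orthogonal to $W$, so it is zero by (b). Let $p$ be the projection onto $E$ along $E^\perp$, and put
\[\Lambda=p(\Z^N),\qquad\ZZ=p(\QQ).\]
Since $p$ is rational, $\Lambda$ is a lattice of $E$ contained in $\Q^N$. By (b) we have $0\notin\ZZ$. Also $\langle w,v\rangle=\langle w,p(v)\rangle$ for $w\in W$ and $v\in\R^N$.

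For a subspace $U\subset E$, let $T_U:W\to U^*$ send $w$ to the restriction of $\langle w,\cdot\rangle$ to $U$.

\begin{lem}\label{lem_rank}
Let $U$ be a non-zero rational subspace of $E$. Then $T_U\neq0$. If $\dim U>\kappa$, then $T_U$ has rank at least $2$.
\end{lem}

\begin{proof}
The kernel of $T_U$ is $W\cap U^\perp$. If $W\subset U^\perp$, then $E\subset U^\perp$ by minimality, and $U\subset E\cap E^\perp=\{0\}$. If $\dim U>\kappa$, then $U^\perp$ is rational of dimension at most $1$. As $\dim W\geq2$, the rank can be less than $2$ only if $\dim W=2$ and $U^\perp$ is a line in $W$. This is excluded by (c).
\end{proof}

\section{Isotropic vectors in a convex body}\label{sect_count}

In this section we bound the number of points of $\ZZ$ in a convex body in terms of its first minimum with respect to $\Lambda$. A quadratic form is called integral if its Gram matrix has integer entries.

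We use two elementary facts. First, a non-zero polynomial of bounded degree in $l$ variables has $O(R^{l-1})$ integer zeros in $[-R,R]^l$, for $R\geq1$. Second, given a basis $(e_i)$, a non-zero quadratic form is non-zero at one of the vectors $e_i$ or $e_i+e_k$. A bounded unimodular change of variables therefore makes any chosen diagonal coefficient non-zero.

\begin{lem}\label{lem_squares}
Let $G$ be an integral quadratic form of rank at least $2$ in $l$ variables, with coefficients of absolute value at most $P$. For $R\geq1$ and $\eps>0$, the number of integer points of $[-R,R]^l$ at which $G$ is a square is $O_{l,\eps}(R^{l-1}(PR)^\eps)$.
\end{lem}

\begin{proof}
We may assume that $G=\alpha x_1^2+2Lx_1+M$, where $\alpha\neq0$ and $L,M$ are forms in $x_2,\dots,x_l$. The equation $G=y^2$ becomes
\[(\alpha x_1+L)^2-\alpha y^2=D,\qquad D=L^2-\alpha M.\]
The form $D$ is not zero, since $G$ has rank at least $2$. So the points with $D=0$ contribute $O(R^{l-1})$.

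Now fix $(x_2,\dots,x_l)$ with $D\neq0$. It suffices to show that $X^2-\alpha y^2=D$ has $O((PR)^\eps)$ integer solutions of size $(2PR)^{O(1)}$. If $\alpha$ is a square, this is the divisor bound. Otherwise $X+y\sqrt\alpha$ generates an ideal of norm $|D|$ in the ring of integers of $\Q(\sqrt\alpha)$. The number of such ideals is at most the number of divisors of $|D|$. Each has $O(\log 2PR)$ generators of the relevant size, because there are at most six roots of unity and a real fundamental unit is at least $(1+\sqrt5)/2$.
\end{proof}

\begin{lem}\label{lem_count}
Let $H\geq2$, $R\geq1$ and $\eps>0$. Let $K\subset E$ be a symmetric convex body contained in the ball of radius $H$ about $0$, and assume that $R^{-1}K\cap\Lambda=\{0\}$. Then
\[\#(\ZZ\cap K)\ll R^\kappa H^\eps,\]
with a constant independent of $K$, $H$ and $R$.
\end{lem}

\begin{proof}
The hypothesis also holds with a suitable constant multiple of $H$ in place of $R$, so we may assume $R\ll H$. Let $U=\Span(K\cap\Lambda)$ and $u=\dim U$. The successive minima of $K\cap U$ with respect to $\Lambda\cap U$ satisfy $R^{-1}<\lambda_1\leq\dots\leq\lambda_u\leq1$.

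Approximate $K\cap U$ by an ellipsoid and take a reduced basis $e_1,\dots,e_u$ of $\Lambda\cap U$. The norm with unit ball $K$ then takes at $\sum x_ie_i$ a value $\asymp\max_i\lambda_i|x_i|$. Consequently $\|e_i\|\ll H$, and the points of $K\cap\Lambda$ have coordinates $O(R)$. This settles the case $u\leq\kappa$. Three cases remain.

\textbullet\ \underline{$E=\R^N$ and $u=N-1$.} Here $\ZZ=\QQ$. The quadratic form does not vanish identically on the hyperplane $U$, so it has $O(R^{N-2})$ zeros in our box.

\textbullet\ \underline{$E=\R^N$ and $u=N$.} We may assume $\langle e_N,e_N\rangle\neq0$. Write $x=x'+x_Ne_N$ with $x'\in\Span(e_1,\dots,e_{N-1})$. If $x$ is isotropic, then
\[G(x')=\langle x',e_N\rangle^2-\langle e_N,e_N\rangle\langle x',x'\rangle\]
is a square, and each $x'$ allows at most two values of $x_N$. The form $G$ is integral and non-degenerate in $N-1$ variables, with coefficients $O(H^4)$. Lemma~\ref{lem_squares} gives the result.

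\textbullet\ \underline{$\dim E=u=N-1$.} Write $E^\perp=\R z$ with $z\in\Z^N$, and fix an integer $m\geq1$ with $m\Lambda\subset\Z^N$. If $x\in\ZZ$, then $x+tz$ is isotropic for some $t\in\Q$. So the integer
\[G(x)=-m^2\langle z,z\rangle\langle x,x\rangle=(mt\langle z,z\rangle)^2\]
is a square. In the basis $(e_i)$, the form $G$ is integral and non-degenerate, with coefficients $O(H^2)$. We conclude again by Lemma~\ref{lem_squares}.
\end{proof}

\section{Lower bound on the first minimum}\label{sect_min}

The arc spans $W$, which has dimension at least $2$. So the zeros of $Y\wedge Y'$ are isolated, and it suffices to work on a small compact interval $I$ centred at a point where $Y\wedge Y'\neq0$. By analyticity $Y(I)$ still spans $W$.

Call \emph{dyadic} the numbers $2^{-k}$ with $k\geq0$ an integer. Below, $\delta$ and $\eta$ are dyadic, \emph{with the convention that $\eta=1$ in the first case}. For $x\in E$ and $s\in I$, put $f_x(s)=\langle Y(s),x\rangle$ and
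\begin{equation}\label{norm}
\|x\|_{s,\eta,\delta}=\max\Big(\eta\|x\|,\ \dist(x,\R Y(s)),\ \frac{|f_x'(s)|}{\delta},\ \frac{|f_x(s)|}{\eta\delta^2}\Big).
\end{equation}
This section proves the following statement.

\begin{lem}\label{lem_min}
Let $I$ be small enough and let $\eps>0$. For almost every $s\in I$ there is $c>0$ such that
\begin{equation}\label{ineq_min}
\|x\|_{s,\eta,\delta}\geq c\,\delta^{-2/\kappa}(\eta\delta)^\eps
\end{equation}
for all $\eta$, all $\delta$ and all $x\in\Lambda\setminus\{0\}$.
\end{lem}

\subsection{An algebraic model}

We use Schmidt's Subspace Theorem \cite[Chapter VI]{SchmidtBook}. It states that if $L_1,\dots,L_u$ are independent linear forms on $\R^u$ with algebraic coefficients and $\eps>0$, then the non-zero integer solutions of $|L_1(x)\cdots L_u(x)|\leq\|x\|^{-\eps}$ lie in finitely many proper rational subspaces.

\begin{lem}\label{lem_alg}
There are $a,b\in W$ such that, for every $\eps>0$,
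\[\max\big(\|x\|,\ \delta^{-1}|\langle b,x\rangle|,\ \delta^{-2}|\langle a,x\rangle|\big)\gg\delta^{-2/\kappa+\eps}\]
uniformly in $\delta$ and in $x\in\Lambda\setminus\{0\}$.
\end{lem}

\begin{proof}
By (a), $W$ has a basis $w_0,\dots,w_{r-1}$ with coordinates in a real number field $F$. Take a real algebraic number $\theta$ of degree at least $r^2$ over $F$, and set $a=\sum\theta^iw_i$ and $b=\sum\theta^{ri}w_i$.

For $x\in\Lambda\setminus\{0\}$, the numbers $\langle w_i,x\rangle\in F$ are not all zero, by Lemma~\ref{lem_rank}. Hence $\langle a,x\rangle\neq0$. For rational $x$ and $y$ we have
\[\langle a,x\rangle\langle b,y\rangle-\langle a,y\rangle\langle b,x\rangle=\sum_{0\leq i,k<r}\theta^{i+rk}\big(\langle w_i,x\rangle\langle w_k,y\rangle-\langle w_i,y\rangle\langle w_k,x\rangle\big),\]
and these powers of $\theta$ are independent over $F$. So Lemma~\ref{lem_rank} also shows that $\langle a,\cdot\rangle$ and $\langle b,\cdot\rangle$ are independent on every rational $U\subset E$ with $\dim U>\kappa$.

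Suppose that the conclusion fails for some $\eps$, which we may take less than $2/\kappa$. Then there is a sequence of pairs $(x,\delta)$ with $x\in\Lambda\setminus\{0\}$, $\delta\to0$ and
\[\|x\|\leq Q,\qquad|\langle b,x\rangle|\leq Q\delta,\qquad|\langle a,x\rangle|\leq Q\delta^2,\qquad\text{where } Q=\delta^{-2/\kappa+\eps}\geq1.\]
The numbers $\langle a,x\rangle$ are non-zero and tend to $0$, so each line contains only finitely many terms. Let $U\subset E$ be a rational subspace of least dimension $u$ containing infinitely many terms. Then $u\geq2$.

If $u\leq\kappa$, complete $\langle a,\cdot\rangle$ to a basis of $U^*$ by rational forms. The product of these $u$ forms at $x$ is $\ll Q^\kappa\delta^2=\delta^{\kappa\eps}$.

If $u>\kappa$, complete $\langle a,\cdot\rangle$ and $\langle b,\cdot\rangle$ in the same way. The product is now $\ll Q^N\delta^3\leq\delta^{N\eps}$, because $N\geq6$ means $2N\leq3\kappa$.

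Since $\|x\|\leq\delta^{-1}$, the product is eventually at most $\|x\|^{-\eps}$ in both situations. The Subspace Theorem, applied to $\Lambda\cap U$, contradicts the minimality of $U$.
\end{proof}

For a non-zero subgroup $\Gamma\subset\Lambda$ with span $U$, let $|\Gamma|$ be its Euclidean covolume in $U$. Let $\sigma_1\geq\sigma_2$ be the two largest singular values of $T_U$, with $\sigma_2=0$ if the rank of $T_U$ is less than $2$. Put
\[D_\delta(\Gamma)=|\Gamma|\max(1,\ \delta^{-2}\sigma_1,\ \delta^{-3}\sigma_1\sigma_2).\]

\begin{lem}\label{lem_covol}
For $\eps>0$ and $\Gamma$ of rank $u$, we have $D_\delta(\Gamma)\gg\delta^{u(-2/\kappa+\eps)}$, uniformly in $\Gamma$ and $\delta$.
\end{lem}

\begin{proof}
Equip $U$ with the quadratic form $\|x\|^2+\delta^{-2}\langle b,x\rangle^2+\delta^{-4}\langle a,x\rangle^2$. The covolume of $\Gamma$ becomes
\[|\Gamma|\big(1+\delta^{-4}\|T_Ua\|^2+\delta^{-2}\|T_Ub\|^2+\delta^{-6}\|T_Ua\wedge T_Ub\|^2\big)^{1/2}\ll D_\delta(\Gamma).\]
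By Minkowski's theorem, this covolume is $\gg$ the $u$-th power of the length of a shortest non-zero vector. Lemma~\ref{lem_alg} bounds that length from below.
\end{proof}

\subsection{Transfer to the arc}

Let $M=\dim E$. For $I$ small, choose a basis $\ell_1(s),\dots,\ell_M(s)$ of $E^*$, analytic in $s$ near $I$, with
\[\ell_1(s)=\langle Y(s),\cdot\rangle,\qquad\ell_2(s)=\langle Y'(s),\cdot\rangle.\]
This is possible because the form is non-degenerate on $E$. In the second case $\langle Y,Y\rangle=\langle Y',Y\rangle=0$. Then $M\geq3$, and we also require that $\ell_1(s),\dots,\ell_{M-1}(s)$ vanish at $Y(s)$.

Define weights $(c_1,\dots,c_M)$ as $(\delta^{-2},\delta^{-1},1,\dots,1)$ in the first case, and as $(\eta^{-1}\delta^{-2},\delta^{-1},1,\dots,1,\eta)$ in the second. Let $h_{\eta,\delta}(s):E\to\R^M$ be the isomorphism with components $c_i\ell_i(s)$. We use the maximum norm $\|\cdot\|_\infty$ on $\R^M$ and on its exterior powers. Then
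\begin{equation}\label{equiv}
\|h_{\eta,\delta}(s)x\|_\infty\asymp\|x\|_{s,\eta,\delta}.
\end{equation}
For a discrete subgroup $\Gamma'\subset\R^M$, write $\|\Gamma'\|_\infty$ for the norm of the exterior product of a basis.

\begin{lem}\label{lem_sup}
We have $\sup_{s\in I}\|h_{\eta,\delta}(s)\Gamma\|_\infty\gg D_\delta(\Gamma)$, uniformly in $\Gamma$, $\eta$ and $\delta$.
\end{lem}

\begin{proof}
Let $U$ be the span of $\Gamma$, let $T=T_U$, and let $w$ be the exterior product of a basis of $\Gamma$. The coordinates of $h_{\eta,\delta}(s)w$ are the numbers $c_S\ell_S(w)$. Here $S$ runs over the subsets of $\{1,\dots,M\}$ with $\dim U$ elements, $c_S=\prod_{i\in S}c_i$ and $\ell_S=\bigwedge_{i\in S}\ell_i(s)$. Contracting $w$ with $\ell_1$, and then with $\ell_2$, gives
\[\max_{S\ni1}|\ell_S(w)|\asymp|\Gamma|\,\|TY(s)\|,\qquad\max_{S\ni1,2}|\ell_S(w)|\asymp|\Gamma|\,\|TY(s)\wedge TY'(s)\|,\]
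where an empty maximum is zero. We have $c_S\geq\delta^{-2}$ in the first maximum and $c_S\geq\delta^{-3}$ in the second. We now recover the three terms of $D_\delta(\Gamma)$.

\textbullet\ The set $Y(I)$ contains a basis of $W$, so $\sup_I\|TY\|\gg\sigma_1$. This gives the term $|\Gamma|\delta^{-2}\sigma_1$.

\textbullet\ If $\sigma_2>0$, let $\pi$ be the Euclidean projection of $W$ onto the plane spanned by the first two singular directions of $T$. Then $\|TY\wedge TY'\|\geq\sigma_1\sigma_2\|\pi Y\wedge\pi Y'\|$. For every plane of $W$, the two coordinates of $\pi Y$ are linearly independent analytic functions, so their Wronskian does not vanish identically on $I$. By compactness of the set of planes, $\sup_I\|\pi Y\wedge\pi Y'\|\gg1$. This gives the term $|\Gamma|\delta^{-3}\sigma_1\sigma_2$.

\textbullet\ In the first case all the weights are at least $1$, which gives the term $|\Gamma|$. In the second case $c_S\geq1$ when $M\notin S$, and
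\[\max_{S\not\ni M}|\ell_S(w)|\asymp\|Y(s)\wedge w\|=|\Gamma|\dist(Y(s),U).\]
It remains to see that $\sup_I\big(\|T_UY\|+\dist(Y,U)\big)\gg1$. This is a continuous function of the real subspace $U\subset E$. It can vanish only if $W\subset U\subset W^\perp$, which is impossible because $W$ is not totally isotropic. Compactness gives the bound.
\end{proof}

We now recall quantitative non-divergence. A function $\phi$ is \emph{$(C,\alpha)$-good} on an interval if, for every subinterval $J$ and every $t>0$,
\[|\{s\in J:|\phi(s)|<t\}|\leq C\big(t/\sup\nolimits_J|\phi|\big)^\alpha|J|.\]
We need two results from \cite{KM}.
\begin{itemize}
\item (Proposition~3.4 and Lemma~3.1.) Given a finite-dimensional space of functions analytic near a point, there are $C$, $\alpha$ and a neighbourhood of the point on which all its elements are $(C,\alpha)$-good. The same then holds for maxima of their absolute values.
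\item (Theorem~5.2.) Let $\widetilde I$ be $I$ dilated by $3^M$ about its centre, and let $h:\widetilde I\to\mathrm{GL}_M(\R)$ be continuous. Assume that for every non-zero primitive subgroup $\Gamma\subset\Z^M$, the function $s\mapsto\|h(s)\Gamma\|_\infty$ is $(C,\alpha)$-good on $\widetilde I$ and has supremum at least $1/M$ on $I$. Then the set of $s\in I$ for which $h(s)\Z^M$ has a non-zero vector of norm less than $t$ has measure $O_{C,\alpha,M}(t^\alpha|I|)$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem_min}]
Identify $\Lambda$ with $\Z^M$. The coordinates of $h_{\eta,\delta}(s)w$ are linear combinations of minors of the analytic matrix with rows $\ell_i(s)$. So for $I$ small enough, the goodness condition holds with $C$ and $\alpha$ independent of $\eta$, $\delta$ and $\Gamma$. It is unaffected by multiplying $h_{\eta,\delta}$ by a scalar.

By Lemmas~\ref{lem_covol} and~\ref{lem_sup}, the condition on the supremum holds for $h=C_0\,\delta^{2/\kappa-\eps/2}h_{\eta,\delta}$, where $C_0$ is a large constant. Take $t=(\eta\delta)^{\eps/2}$ and use \eqref{equiv}. Outside a subset of $I$ of measure $O((\eta\delta)^{\alpha\eps/2})$, every $x\in\Lambda\setminus\{0\}$ satisfies
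\[\|x\|_{s,\eta,\delta}\gg\delta^{-2/\kappa}(\eta\delta)^\eps.\]
These measures are summable over the dyadic pairs $(\eta,\delta)$. By the Borel--Cantelli lemma, almost every $s$ is exceptional for only finitely many pairs. Those pairs are absorbed in the constant $c$.
\end{proof}

\section{Upper bound on the exponent}\label{sect_end}

We now finish the proof of Theorem~\ref{theo_quadrics}. It suffices to treat a fixed $\gamma\in(0,1]$, since countably many values of $\gamma$ are enough. Put $\eps=\gamma/(2N^2)$. For $c>0$, let $I_c$ be the set of $s\in I$ at which \eqref{ineq_min} holds for all $\eta$, $\delta$ and $x$. By Lemma~\ref{lem_min}, countably many sets $I_c$ cover almost all of $I$. We fix one of them, and let implied constants depend on $c$.

Call $v\in\QQ$ a \emph{solution at $s$} if it violates \eqref{ineq_simple} in the first case, or \eqref{ineq_strong} in the second, with $Y=Y(s)$. The letter $H$ denotes a large power of $2$. Given $H$ and $\eta$, set
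\[\tau=(H\eta)^{-\kappa}H^{-\gamma}.\]
We call $(\eta,\delta)$ \emph{admissible} if $\tau\leq\delta^2$. Then $\eta\geq H^{-2}$ and $\delta\geq H^{-(\kappa+1)/2}$. So $\eta\delta\geq H^{-N}$, and there are $O((\log H)^2)$ admissible pairs. For such a pair, \eqref{ineq_min} gives
\begin{equation}\label{ineq_min_H}
\|x\|_{s,\eta,\delta}\gg\delta^{-2/\kappa}H^{-N\eps}\qquad(s\in I_c,\ x\in\Lambda\setminus\{0\}).
\end{equation}

\begin{lem}\label{lem_sort}
Let $H$ be large, and let $v$ be a solution at $s\in I_c$ with $H/2<\|v\|\leq H$. Then there is an admissible pair $(\eta,\delta)$ such that $x=p(v)\in\ZZ$ satisfies
\begin{equation}\label{system}
\|x\|\ll H,\qquad\dist(x,\R Y(s))\ll H\eta,\qquad|f_x(s)|\ll H\eta^2\tau,\qquad|f_x'(s)|\asymp H\eta\delta.
\end{equation}
\end{lem}

\begin{proof}
In the first case $\eta=1$ and $\tau\leq1$, and the first three estimates are immediate.

In the second case, let $\eta$ be the least dyadic number such that $\eta\geq\omega(Y(s),v)$ and $\tau\leq1$. The first two estimates hold because $p$ fixes $Y(s)$. By minimality, either $\omega(Y(s),v)>\eta/2$ or $\tau>2^{-\kappa}$. In the former situation, the failure of \eqref{ineq_strong} gives
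\[|f_x(s)|\ll H^{1-\kappa-\gamma}\eta^{2-\kappa}=H\eta^2\tau.\]
In the latter, let $y_1$ and $y_2$ be unit vectors on the lines $\R Y(s)$ and $\R v$, forming a non-obtuse angle. Both are isotropic, so
\[2|\langle y_1,y_2\rangle|=|\langle y_1-y_2,y_1-y_2\rangle|\ll\eta^2.\]
Thus $|f_x(s)|\ll H\eta^2\ll H\eta^2\tau$ again.

In both cases $|f_x'(s)|\leq C_1H\eta$ for a constant $C_1$. In the second case this uses $\langle Y',Y\rangle=0$. Let $\delta$ be the least dyadic number such that $\delta^2\geq\tau$ and $|f_x'(s)|\leq C_1H\eta\delta$. Then $\|x\|_{s,\eta,\delta}\ll H\eta$. As $x\neq0$, inequality \eqref{ineq_min_H} yields
\[\delta^2\gg(H\eta)^{-\kappa}H^{-N\kappa\eps}\geq\tau H^{\gamma/2}.\]
For $H$ large we therefore have $(\delta/2)^2\geq\tau$. The minimality of $\delta$ forces $|f_x'(s)|>C_1H\eta\delta/2$.
\end{proof}

\begin{lem}\label{lem_measure}
For every admissible pair $(\eta,\delta)$, the set of $s\in I_c$ at which \eqref{system} holds for some $x\in\ZZ$ has measure $O(H^{-\gamma/2})$.
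\end{lem}

\begin{proof}
Cut $I$ into $O(1/(\eta\delta))$ intervals $J$ of length at most $c'\eta\delta$, where $c'$ is a small constant. Consider one that meets $I_c$, and choose $s_J\in J\cap I_c$. Let $\ZZ_J$ be the set of $x\in\ZZ$ that satisfy \eqref{system} at some point of $J$.

Let $x\in\ZZ_J$. Since $|f_x''|\ll H$ on $I$, for $c'$ small we have $|f_x'|\asymp H\eta\delta$ on the whole of $J$. This has two consequences.

First, the points of $J$ at which $x$ satisfies \eqref{system} form a set of measure
\begin{equation}\label{one_vector}
\ll\frac{H\eta^2\tau}{H\eta\delta}=\frac{\eta\tau}{\delta}.
\end{equation}

Second, $|f_x(s_J)|\ll H\eta^2\tau+H\eta^2\delta^2\ll H\eta^2\delta^2$. We also have $\dist(x,\R Y(s_J))\ll H\eta+H\eta\delta\ll H\eta$. Hence, for a constant $C_2$, the set $\ZZ_J$ lies in the convex body
\[K=\{x\in E:\|x\|_{s_J,\eta,\delta}\leq C_2H\eta\}.\]
This body is contained in the ball of radius $C_2H$. By \eqref{ineq_min_H}, we have $R^{-1}K\cap\Lambda=\{0\}$ for some $R\asymp H\eta\,\delta^{2/\kappa}H^{N\eps}$. If $R<1$, then $\ZZ_J$ is empty. Otherwise Lemma~\ref{lem_count} gives
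\begin{equation}\label{number}
\#\ZZ_J\ll(H\eta)^\kappa\delta^2H^{(N\kappa+1)\eps}\leq(H\eta)^\kappa\delta^2H^{\gamma/2}.
\end{equation}

Multiplying the number of intervals by \eqref{number} and \eqref{one_vector}, we bound the measure by a constant times
\[\frac1{\eta\delta}\cdot(H\eta)^\kappa\delta^2H^{\gamma/2}\cdot\frac{\eta\tau}{\delta}=H^{-\gamma/2}.\qedhere\]
\end{proof}

By Lemmas~\ref{lem_sort} and~\ref{lem_measure}, the set of $s\in I_c$ that admit a solution with $H/2<\|v\|\leq H$ has measure $O(H^{-\gamma/2}(\log H)^2)$. This is summable over the powers of $2$. By the Borel--Cantelli lemma, almost every $s\in I_c$ admits only finitely many solutions. Theorems~\ref{theo_quadrics} and~\ref{theo_planes} are proved.

\begin{req}\label{req_limit}
Lemma~\ref{lem_alg} needs $2N\leq3\kappa$, which is an equality for the Klein quadric. For rational planes of $\R^n$, the Pl\"ucker space has dimension $\binom n2$ and the exponent of growth is $n$. The corresponding inequality fails for $n\geq5$, so this argument does not extend as it stands.
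\end{req}

\bigskip
MSC: 11J13, 11J83, 11J87, 11D45
\end{document}
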